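\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\usepackage{hyperref}

\title{Complete conformal metrics with constant $Q$-curvature on arbitrary open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\newenvironment{proof}{\noindent\textbf{Proof}}{\hfill$\square$\medskip}

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wid}{width}

\begin{document}
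\maketitle

\begin{abstract}
We prove that every noncompact Riemannian manifold of even dimension $n\ge4$ is conformal to a complete manifold of constant $Q$-curvature, and that the constant can always be taken to be zero. No assumption is made on the topology or on the geometry at infinity. The corresponding statement for the scalar curvature is false by an example of Z.~Jin. The metrics are obtained by gluing infinitely many solutions which blow up along nested closed hypersurfaces. With the same method we prescribe an arbitrary $Q$-curvature density, and every $Q$-curvature function which decays fast enough.
\end{abstract}

\section{Introduction to the problem}

Let $(M,g)$ be a smooth connected Riemannian manifold without boundary, of even dimension $n=2m$. The conformal metric $g_u:=e^{2u}g$ has $Q$-curvature $f$ if and only if
\begin{equation}\label{eq-1}
P_gu+Q_g=fe^{nu}\quad\text{in }M.
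\end{equation}
Here $Q_g$ is Branson's $Q$-curvature \cite{Bra} and $P_g$ is the GJMS operator of order $n$ \cite{GJMS}, which for $n=4$ is the Paneitz operator. It has principal part $(-\D_g)^m$, it annihilates the constants, and it is formally self-adjoint \cite{GZ}. We call $M$ \emph{open} if it is not compact, and we study the following uniformization problem.

\medskip
\emph{Given an open manifold $(M,g)$, is there a solution of \eqref{eq-1} with $f$ constant and $g_u$ complete?}
\medskip

For $n=2$ the answer is given by the uniformization theorem. For the scalar curvature in dimension $n\ge3$ the question is the noncompact Yamabe problem, see Yau's list \cite{Yau}, and Jin \cite{Jin} showed that it can have no solution. For the $Q$-curvature of closed manifolds, the works of Chang--Yang \cite{CY} and Brendle \cite{Bre} were followed by a general existence theorem.

\begin{thmx}[Djadli--Malchiodi \cite{DM}, Ndiaye \cite{Ndi}]\label{thm-DM}
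Let $(M,g)$ be closed, of even dimension $n\ge4$. Assume that $\ker P_g$ consists of the constants and that $\int_MQ_g\,dv_g$ is not a positive integer multiple of $\Lambda_1:=(n-1)!|S^n|$. Then $g$ is conformal to a metric of constant $Q$-curvature.
\end{thmx}

On open manifolds, the existence results that we know of rely on a model at infinity. Complete conformal metrics with constant $Q$-curvature of order four have been constructed on hyperbolic space and on asymptotically hyperbolic Einstein manifolds \cite{GOR,GLi}, and, in dimension at least $5$, on products with a symmetric space \cite{BPS}. Solutions with a prescribed singular set in a Euclidean domain are found in \cite{HS}. For non-constant $f$ the best understood case is $\R^n$.

\begin{thmx}[Li--Ma \cite{LM}]\label{thm-LM}
Let $n$ be even and let $f\in C^\infty(\R^n)$ be positive somewhere, with $f(x)=O(|x|^{-l})$ for some $l>\frac n2$. Then $f$ is the $Q$-curvature of a complete conformal metric on $\R^n$ with finite total $Q$-curvature.
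\end{thmx}

Obstructions under the assumption of finite total $Q$-curvature, or of a lower bound for the scalar curvature, can be found in \cite{CQY,JLW,MLi1}. More general open manifolds are treated in \cite{CC}, where neither the conformal class nor completeness is imposed. Recently M.~Li \cite{MLi2} showed that the existence of a complete metric with positive $Q$-curvature does not restrict the topology of an open four-manifold.

\subsection{The existence part}

We show that the problem always has a solution.

\begin{thm}\label{thm-1}
Let $(M,g)$ be an open manifold of even dimension $n\ge4$. Then there exists $u\in C^\infty(M)$ such that $g_u$ is complete and $Q_{g_u}\equiv0$.

More generally, for every $F\in C^\infty(M)$ the set
$$\cS_F:=\{u\in C^\infty(M):\ Q_{g_u}dv_{g_u}=F\,dv_g\}$$
is nonempty, and the functions $u\in\cS_F$ for which $g_u$ is complete form a dense $G_\delta$ subset of $\cS_F$ in the topology of $C^\infty_{\loc}(M)$.
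\end{thm}

The metric $g$ need not be complete, $M$ may have infinite topology, and nothing replaces the two hypotheses of Theorem \ref{thm-DM}. Theorem \ref{thm-1} is false for $n=2$, since the disc has no complete flat conformal metric. It also shows that completeness alone yields no inequality of Cohn-Vossen type in any conformal class: choosing $F$ with compact support we can give the total $Q$-curvature any real value.

One can also prescribe the curvature function instead of the curvature density, in the spirit of Theorem \ref{thm-LM}. The admissible decay then depends on the manifold.

\begin{thm}\label{thm-2}
Let $(M,g)$ be an open manifold of even dimension $n\ge4$. There is a continuous function $\omega:M\to(0,\infty)$ such that every $f\in C^\infty(M)$ with $\sup_M|f|/\omega<\infty$ is the $Q$-curvature of a complete metric conformal to $g$.
\end{thm}

This applies to all $f$ with compact support. It also shows that every conformal class on $M$ contains complete metrics with $Q>0$ and complete metrics with $Q<0$. For one of the two signs the curvature can be made as large as we wish.

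\begin{thm}\label{thm-3}
Let $(M,g)$ be an open manifold of dimension $n=2m\ge4$ and let $V\in C^0(M)$. Then there exists $u\in C^\infty(M)$ such that $g_u$ is complete and
$$(-1)^{m-1}Q_{g_u}>V\quad\text{in }M.$$
\end{thm}

Our method gives no control on the other curvatures of these metrics, and it does not decide when a \emph{nonzero} constant can be prescribed, see Section \ref{OQ}.

\subsection{Gluing along closed hypersurfaces}

When $f\equiv0$ equation \eqref{eq-1} is linear, and the main difficulty is completeness. In general it cannot be obtained by letting $u\to+\infty$ at infinity, see Example 1 in Section \ref{examples}. Our starting point is the following result, which builds on \cite{ARS,HIM}. We quote a special case.

\begin{thmx}[Hyder--Martinazzi \cite{HM}]\label{thm-HM}
Let $n=6$ and $\Lambda>\Lambda_1$. There are radial solutions of $(-\D)^3u_k=120e^{6u_k}$ in $\R^6$ and numbers $\beta_k\to\infty$ such that
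$$\frac{u_k}{\beta_k}\to-(1-|x|^2)^2\quad\text{locally uniformly in }\R^6\setminus\{0\},$$
while $u_k\to+\infty$ both at the origin and on the unit sphere. An amount $\Lambda_1$ of curvature concentrates at the origin, and an amount $\Lambda-\Lambda_1$ on the sphere.
\end{thmx}

The idea that we take from \cite{HM} is that a large polyharmonic term can make the conformal factor blow up along a \emph{closed} hypersurface, and that this blow-up can be glued to a different behaviour in the enclosed region. We think of such a hypersurface as a wall which every divergent curve has to cross. To use it for completeness we need walls which are long to cross, and which can be glued around an arbitrary solution on an arbitrary manifold.

\begin{defn}\label{def-Runge}
A \emph{Runge domain} is a nonempty compact $n$-dimensional submanifold $D\subset M$ with smooth boundary such that no component of $M\setminus D$ is relatively compact. Given Runge domains $D\subset\inte D'$ and $u\in C^0(M)$, we denote by $\wid_u(D,D')$ the infimum of the $g_u$-lengths of the curves in $D'\setminus\inte D$ which join $\partial D$ to $\partial D'$.
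\end{defn}

\begin{prop}\label{prop-wall}
Let $(M,g)$ be an open manifold of even dimension $n\ge4$ and let $D\subset\inte D'$ be Runge domains. There is a sequence $(h_k)\subset C^\infty(M)$ with $P_gh_k=0$ in $M$ such that
$$\sup_D|h_k|\to0\quad\text{and}\quad\wid_{h_k}(D,D')\to\infty.$$
\end{prop}

For an operator of order two the maximum principle forbids this. In higher order we can prescribe both a solution and its normal derivative on a hypersurface $\{t=0\}$. We take a function $\phi$ on the hypersurface such that $\phi$ and $1-\phi^2$ both oscillate rapidly around $0$, and a solution which for small $|t|$ is close to
$$1-\phi^2+\frac t\delta\,\phi .$$
Because of the oscillations this solution is very small in the enclosed region, away from $\{t=0\}$. Nevertheless it is close to $1$ on the whole corrugated hypersurface $\{t=\delta\phi\}$, and a large multiple of it gives the wall.

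This use of oscillations is close to Nash's corrugations \cite{Nash} and to the rugosity effect in fluid mechanics \cite{CFS}. The idea of reaching completeness by repeated Runge approximation comes from minimal surface theory, see Jorge--Xavier \cite{JX}. There the barriers are labyrinths with gaps, while ours must be closed, because we have no lower bound for $u$ between them.

The proof of Theorem \ref{thm-3} is closer to Theorem \ref{thm-HM}. The wall is then the boundary of a domain carrying a profile $\vp\le0$, we have $u/\beta\approx\vp$ in this domain, and curvature concentrates along its boundary, where $\vp=0$.

\paragraph{Notation}
From now on $M$ is open and $n=2m\ge4$. We write $P:=P_g$, $\D:=\D_g$ and
$$\cH:=\{h\in C^\infty(M):Ph=0\}.$$
Gradients, norms and integrals refer to $g$. The letters $C,c$ denote positive constants which do not depend on the large parameters $k$, $\beta$ and $\tau$.

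Every compact set lies in the interior of a Runge domain: take a smooth compact domain around it and add the relatively compact components of the complement. An \emph{exhaustion} is a sequence $(D_j)_{j\ge0}$ of Runge domains with $D_j\subset\inte D_{j+1}$ and $\bigcup_jD_j=M$. For $u\in C^0(M)$ we call $g_u$ complete if every divergent curve has infinite $g_u$-length. A divergent curve crosses $D_{j+1}\setminus\inte D_j$ for all large $j$, hence
\begin{equation}\label{complete}
\sum_j\wid_u(D_j,D_{j+1})=\infty\quad\Longrightarrow\quad g_u\text{ is complete.}
\end{equation}
We use the standard interior and boundary estimates for the Dirichlet problem as in \cite{ADN} and \cite[Chapter 2]{GGS}.

\section{Proof of Theorem \ref{thm-1}}

\subsection{Linear theory}

We need the following unique continuation property, whose proof is postponed to Section \ref{sec-ucp}.

\begin{prop}\label{prop-ucp}
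Let $\Omega\subset M$ be open and connected, and let $Pw=0$ in $\Omega$. If $w$ vanishes on a nonempty open subset of $\Omega$, then $w\equiv0$.
\end{prop}

Since $P$ is formally self-adjoint, Proposition \ref{prop-ucp} allows us to apply a classical theorem.

\begin{thmx}[Lax \cite{Lax}, Malgrange \cite{Mal}]\label{thm-LaxM}
Let $A$ be a linear elliptic operator with smooth coefficients on a connected open manifold $M$. Assume that its formal adjoint has the unique continuation property stated in Proposition \ref{prop-ucp}. Then:
\begin{itemize}
\item[i)] $A:C^\infty(M)\to C^\infty(M)$ is onto.
\item[ii)] If $D$ is a Runge domain and $Av=0$ in a neighbourhood of $D$, then $v$ is a uniform limit on $D$ of solutions of $Ah=0$ in $M$.
\end{itemize}
\end{thmx}

\begin{lem}\label{lem-G}
There are a linear map $G:L^\infty(M)\to H^n_{\loc}(M)\subset C^0(M)$ and a continuous function $b\ge1$ on $M$ such that
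\begin{equation}\label{G}
PGF=F,\qquad|GF|\le b\,\|F\|_{L^\infty(M)}\quad\text{in }M.
\end{equation}
\end{lem}

\begin{proof}
We first solve the equation on compact sets.

\medskip\noindent\textbf{Step 1}
Let $K$ be compact. Choose a connected, relatively compact, smooth open set $\Omega\supset K$ and a ball $B\subset\Omega\setminus K$. The Dirichlet problem for $P$ in $\Omega$ is elliptic and self-adjoint. Hence its kernel $Z$ has finite dimension, and there is a bounded solution operator from $Z^\perp\subset L^2(\Omega)$ to $H^n(\Omega)\cap H^m_0(\Omega)$. By Proposition \ref{prop-ucp}, $\int_Bvw$ is a scalar product on $Z$. So for every $F$ there is exactly one $v_F\in Z$ with $F-\mathbf 1_Bv_F\in Z^\perp$. Solving with this right-hand side we obtain a bounded linear map $G_K:L^\infty(M)\to H^n(\Omega)$ with $PG_KF=F$ on $K$.

\medskip\noindent\textbf{Step 2}
Fix an exhaustion and set $G_j:=G_{D_{j+1}}$, $T_j:=G_{j+1}-G_j$. The map $T_j:L^\infty(M)\to L^2(D_j)$ is compact. Since $PT_jF=0$ in $\inte D_{j+1}$, Theorem \ref{thm-LaxM} shows that its range lies in the closure of $\cH$ in $L^2(D_j)$. Note that the restriction to $D_j$ is injective on $\cH$. Composing $T_j$ with the $L^2(D_j)$-orthogonal projection onto a suitable finite-dimensional subspace $E_j\subset\cH$, we find a bounded linear map $S_j:L^\infty(M)\to E_j$ with
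$$\|T_jF-S_jF\|_{L^2(D_j)}\le2^{-j}\|F\|_{L^\infty(M)}.$$
The operators $\tilde G_j:=G_j-\sum_{i<j}S_i$ satisfy $\tilde G_{j+1}-\tilde G_j=T_j-S_j$. Hence for every $l$ they converge in norm as maps from $L^\infty(M)$ to $L^2(D_l)$, and the limit $G$ satisfies $PGF=F$ in $M$. Interior estimates and the Sobolev embedding give $\sup_{D_l}|GF|\le C_l\|F\|_{L^\infty(M)}$ for every $l$, and \eqref{G} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-wall}}

Let $\Sigma:=\partial D$. For small $r>0$ we use normal coordinates to identify an outer collar of $D$ in $\inte D'$ with $\Sigma\times[-r,r]$, in such a way that the point $(x,t)$ has distance $t+r$ from $D$. Set $\Omega:=\{-r<t<0\}$. By G\aa rding's inequality and the Poincar\'e inequality $\|w\|_{L^2}\le Cr\|\nabla w\|_{L^2}$, we can fix $r$ so small that $P$ is coercive on $H^m_0(\Omega)$. The Dirichlet problem in $\Omega$ is then uniquely solvable.

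\medskip\noindent\textbf{Step 1}
There are functions $\phi_k\in C^\infty(\Sigma)$, $k\ge1$, such that for every $j\ge0$ and $w\in C^\infty(\Sigma)$
\begin{equation}\label{phik}
\|\phi_k\|_{C^j}\le C_jk^j,\qquad\Big|\int_\Sigma\phi_kw\Big|+\Big|\int_\Sigma(1-\phi_k^2)w\Big|\le C_jk^{-j}\|w\|_{C^j}.
\end{equation}

Take finitely many $\eta_i\in C^\infty(\Sigma)$ with $\sum_i\eta_i^2=1$, each supported in a chart, and let $y_i$ be a coordinate function of that chart. Multiplying the $y_i$ successively by large constants, we can assume that $|dy_i|>|dy_l|$ on $\supp\eta_i\cap\supp\eta_l$ whenever $i>l$. Set $\phi_k:=\sqrt2\sum_i\eta_i\cos(ky_i)$. Then
$$\phi_k^2-1=\sum_i\eta_i^2\cos(2ky_i)+2\sum_{i>l}\eta_i\eta_l\big[\cos(k(y_i+y_l))+\cos(k(y_i-y_l))\big].$$
In both formulas no phase has a critical point on the support of its amplitude. Integrating by parts $j$ times we obtain \eqref{phik}.

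\medskip\noindent\textbf{Step 2}
Set $\delta_k:=k^{-n-4}$. Let $v_k$ solve $Pv_k=0$ in $\Omega$, with zero Dirichlet data on $\{t=-r\}$ and
\begin{equation}\label{data}
v_k=1-\phi_k^2,\qquad\partial_tv_k=\frac{\phi_k}{\delta_k},\qquad\partial_t^iv_k=0\ \ (2\le i\le m-1)\qquad\text{on }\{t=0\}.
\end{equation}
This is where we use $m\ge2$. We claim that
\begin{equation}\label{vk}
\|v_k\|_{C^{n+2}(\overline\Omega)}\le\frac C{k\delta_k^2},\qquad\|v_k\|_{C^n(\{-2r/3\le t\le-r/3\})}\le\frac Ck.
\end{equation}

Schauder estimates and \eqref{phik} bound the first norm by $Ck^{n+3}/\delta_k$, which is the first inequality. For the second one let $\Omega':=\{-\frac{4r}5<t<-\frac r5\}$ and $F\in C^\infty_c(\Omega')$, and let $w$ solve $Pw=F$ in $\Omega$ with zero Dirichlet data. Since $F=0$ near $\{t=0\}$, coercivity and local boundary estimates give
$$\|w\|_{C^j(\{-r/10\le t\le0\})}\le C_j\|F\|_{L^2}\quad\text{for every }j.$$
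Green's formula has the form
$$\int_\Omega v_kF=\int_\Omega(v_kPw-wPv_k)=\sum_{i+l\le n-1}\int_{\partial\Omega}\partial_t^iv_k\;B_{il}\,\partial_t^lw,$$
where the $B_{il}$ are fixed tangential differential operators. As $\partial_t^lw=0$ on $\partial\Omega$ for $l<m$, only the terms with $i\le m-1$ contribute. By \eqref{data} and \eqref{phik} the right-hand side is therefore bounded by $C_jk^{-j}\delta_k^{-1}\|F\|_{L^2}$ for every $j$. Taking $j=n+5$ we get $\|v_k\|_{L^2(\Omega')}\le C/k$, and interior estimates complete the proof of \eqref{vk}.

\medskip\noindent\textbf{Step 3}
Set $A:=2+\sup_k\|\phi_k\|_{C^0}$. For large $k$ there is $\tilde h_k\in\cH$ such that
\begin{equation}\label{htilde}
|\tilde h_k|\le\frac Ck\ \text{ on }D,\qquad\Big|\tilde h_k-\Big(1-\phi_k^2+\frac t{\delta_k}\phi_k\Big)\Big|\le\frac Ck\ \text{ on }\{|t|\le(A-1)\delta_k\}.
\end{equation}

Extend $v_k$ to $\{-r\le t\le r\}$, keeping the first bound in \eqref{vk}. Let $\chi(t)$ be smooth, equal to $0$ for $t\le-\frac{2r}3$ and to $1$ for $t\ge-\frac r3$. Set $\tilde v_k:=\chi v_k$, extended by $0$ to $D$. The function $P\tilde v_k$ vanishes for $-\frac r3\le t\le0$ and its $C^2$ norm is at most $C/(k\delta_k^2)$. Taylor's formula and the second bound in \eqref{vk} then give
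$$|P\tilde v_k|\le\frac Ck\quad\text{on }\Omega_k:=D\cup\{t<A\delta_k\}.$$
By Lemma \ref{lem-G}, the function $\tilde v_k-G(\mathbf 1_{\Omega_k}P\tilde v_k)$ is annihilated by $P$ in $\Omega_k$ and differs there from $\tilde v_k$ by at most $C/k$. Theorem \ref{thm-LaxM} provides $\tilde h_k\in\cH$ with $|\tilde h_k-\tilde v_k|\le C/k$ on the Runge domain $D\cup\{t\le(A-1)\delta_k\}$. This gives the first inequality in \eqref{htilde}. The second one follows from \eqref{data} and Taylor's formula, since $|\partial_t^2v_k|\le C/(k\delta_k^2)$.

\medskip\noindent\textbf{Step 4}
The functions $h_k:=\sqrt k\,\tilde h_k$ have the required properties.

Clearly $\sup_D|h_k|\le C/\sqrt k$. Set $\sigma_k:=t-\delta_k\phi_k$ and consider the shell $\{|\sigma_k|\le\delta_k/(4A)\}$. It is contained in $\{|t|\le(A-1)\delta_k\}$, so on the shell \eqref{htilde} gives
$$\tilde h_k\ge1+\frac{\sigma_k}{\delta_k}\phi_k-\frac Ck\ge\frac12$$
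for large $k$. Moreover $|\nabla\sigma_k|\le1+Ck\delta_k\le2$. Every curve from $\partial D$ to $\partial D'$ contains an arc in the shell along which $\sigma_k$ goes from $-\delta_k/(4A)$ to $\delta_k/(4A)$. The $g$-length of this arc is at least $\delta_k/(4A)$, and we conclude that
$$\wid_{h_k}(D,D')\ge\frac{k^{-n-4}}{4A}\,e^{\sqrt k/2}\to\infty.$$
\hfill$\square$

\subsection{Infinitely many walls}

\begin{cor}\label{cor-walls}
Let $v\in C^0(M)$, let $K\subset M$ be compact and let $\ve>0$. There is $h\in\cH$ such that $|h|\le\ve$ on $K$ and $g_{v+h}$ is complete.
\end{cor}

\begin{proof}
Take an exhaustion with $K\subset D_0$. We choose $h^0,h^1,\ldots\in\cH$ inductively. The function $v+h^0+\dots+h^{j-1}$ is bounded on $D_{j+1}$, so Proposition \ref{prop-wall} gives $h^j\in\cH$ with
$$\sup_{D_j}|h^j|\le2^{-j-1}\ve,\qquad\wid_{v+h^0+\dots+h^j}(D_j,D_{j+1})\ge1.$$
The series $h:=\sum_jh^j$ converges locally uniformly. Hence $h\in\cH$, and $|h|\le\ve$ on $D_0$. On $D_{j+1}$ we have $|\sum_{i>j}h^i|\le\ve$, so that $\wid_{v+h}(D_j,D_{j+1})\ge e^{-\ve}$ for every $j$. Now use \eqref{complete}.
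\end{proof}

\paragraph{Proof of Theorem \ref{thm-1} (completed).}
By \eqref{eq-1}, $\cS_F$ is the set of smooth solutions of $Pu=F-Q_g$. It is nonempty by Theorem \ref{thm-LaxM}, and it is invariant under the addition of elements of $\cH$. On $\cH$, locally uniform convergence implies convergence in $C^\infty_{\loc}$. Therefore Corollary \ref{cor-walls}, applied to an arbitrary $v\in\cS_F$, shows that the complete metrics are dense in $\cS_F$.

Finally, fix an exhaustion. By the Hopf--Rinow theorem, $g_u$ is complete if and only if $u$ belongs to
$$\bigcap_{l\ge1}\bigcup_{j\ge1}\{u:\ \wid_u(D_0,D_j)>l\}.$$
Each width depends continuously on $u$, so this set is a $G_\delta$.\hfill$\square$

\section{Proof of Theorem \ref{thm-2}}

Let $G$ and $b$ be as in Lemma \ref{lem-G} and let $u_0\in\cS_0$. We apply Corollary \ref{cor-walls} to $v=u_0-b$ and obtain $u_1=u_0+h\in\cS_0$ such that $g_{u_1-b}$ is complete. Set
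$$\omega:=\frac1{2nb}\,e^{-n(u_1+b)}.$$
Assume first that $|f|\le\omega$, and define $T(F):=fe^{n(u_1+GF)}$ on the closed unit ball of $L^\infty(M)$. By \eqref{G}, for $F,F'$ in this ball we have
$$|T(F)|\le\omega e^{n(u_1+b)}\le1$$
and
$$|T(F)-T(F')|\le\omega e^{n(u_1+b)}nb\,\|F-F'\|_{L^\infty}=\tfrac12\|F-F'\|_{L^\infty}.$$
Hence $T$ has a fixed point $F$, and $u:=u_1+GF$ satisfies $Pu+Q_g=F=fe^{nu}$. By elliptic regularity $u$ is smooth, and $g_u$ is complete because $u\ge u_1-b$.

If $|f|\le C\omega$, we find in this way a complete metric $g_u$ with $Q$-curvature $f/C$, and we replace $u$ by $u-\frac1n\log C$.\hfill$\square$

\section{Proof of Theorem \ref{thm-3}}

We can assume that $V$ is smooth and $V\ge1$. Set $L:=(-1)^mP$, so that $L$ has principal part $\D^m$ and $L1=0$. We look for a complete metric $g_u$ with
\begin{equation}\label{super}
\cF(u):=-Lu+(-1)^{m-1}Q_g>Ve^{nu}.
\end{equation}

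\subsection{A model for the wall}

We use the function
$$H(y,\vartheta):=e^5\big(4\vartheta e^\vartheta\cos y-e^{2\vartheta}\cos2y\big),\qquad y\in S^1=\R/2\pi\mathbb Z,\quad\vartheta\in\R.$$
It is biharmonic, and it tends to $0$ uniformly as $\vartheta\to-\infty$.

\begin{lem}\label{lem-cell}
There is a smooth function $\gamma:S^1\to(-\infty,1)$ such that $H=1$ for $\vartheta=\gamma(y)$ and $H<1$ for $\vartheta<\gamma(y)$. Moreover $\partial_\vartheta H\ge c>0$ on the compact set $\{\vartheta\le\gamma(y),\ H\ge\frac12\}$.
\end{lem}

\begin{proof}
Write $p=\cos y$ and $H_0:=e^{-5}H=4p\vartheta e^\vartheta+(1-2p^2)e^{2\vartheta}$. If $p\ge0$, then
$$\partial_\vartheta H_0=2H_0+4p(1-\vartheta)e^\vartheta\ge2H_0\quad\text{for }\vartheta\le1,$$
and $H_0(y,1)\ge\min\{e^2,4e-e^2\}>1$ by concavity in $p$. If $p<0$, then
$$\partial_\vartheta H_0\ge(4|p|+2-4p^2)e^{2\vartheta}>0\quad\text{for }\vartheta\le-2,$$
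and $H_0(y,-2)=8|p|e^{-2}+(1-2p^2)e^{-4}\ge e^{-4}$. Hence $\gamma(y):=\min\{\vartheta:H(y,\vartheta)=1\}$ is smaller than $1$ in the first case and than $-2$ in the second. In both cases $\partial_\vartheta H>0$ wherever $\vartheta\le\gamma(y)$ and $H>0$. The implicit function theorem and the uniform decay of $H$ show that $\gamma$ is smooth. The last assertion follows by compactness.
\end{proof}

The next lemma transplants $H$ to $M$ by a standard WKB expansion.

\begin{lem}\label{lem-wkb}
Let $U\subset M$ be open, and let $t:U\to\R$ and $y:U\to S^1$ be smooth, with $dt\ne0$ in $U$ and
\begin{equation}\label{isothermal}
\langle dt,dy\rangle=0,\quad|dt|=|dy|\quad\text{on }\{t=0\}.
\end{equation}
Let $a_0\in C^\infty_c(U)$. For integers $k\ge1$ there are $R_k\in C_c^\infty(U)$ such that on $\{kt\le2\}$
$$\big|L\big(a_0H(ky,kt)+R_k\big)\big|\le\frac Ck,\qquad|R_k|\le\frac Ck,\qquad|\nabla R_k|\le C.$$
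Moreover $|XR_k|\le C_X/k$ on $\{kt\le2\}$ for every smooth vector field $X$ with $Xy=Xt=0$ near $\{t=0\}$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the space of polynomials in $\vartheta$ with coefficients in $C_c^\infty(U;\mathbb C)$. Fix $\nu\in\{1,2\}$, and for $p\in\mathcal P$ set
$$[p]_k(x):=p(x,kt)\,e^{\nu k(t+iy)}.$$
These functions are bounded on $\{kt\le2\}$, uniformly in $k$. By the chain rule $L[p]_k=\sum_{j=0}^nk^{n-j}[p_j]_k$, where $p_j\in\mathcal P$ and
$$p_0=\big(|dt|^2(\partial_\vartheta+\nu)^2+2i\nu\langle dt,dy\rangle(\partial_\vartheta+\nu)-\nu^2|dy|^2\big)^mp.$$
By \eqref{isothermal}, $\langle dt,dy\rangle$ and $|dt|^2-|dy|^2$ are smooth multiples of $t=k^{-1}(kt)$. Therefore
$$L[p]_k=\sum_{j=0}^nk^{n-j}[\mathcal A_jp]_k,\qquad\mathcal A_0=|dt|^n(\partial_\vartheta^2+2\nu\partial_\vartheta)^m,$$
with linear maps $\mathcal A_j:\mathcal P\to\mathcal P$ independent of $k$. The map $\mathcal A_0$ is onto, and it annihilates the polynomials of degree at most one because $m\ge2$. Given such a polynomial $p^0$, choose $p^1,\dots,p^n\in\mathcal P$ with $\mathcal A_0p^j=-\sum_{l=1}^j\mathcal A_lp^{j-l}$. Then
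$$L\Big(\sum_{j=0}^nk^{-j}[p^j]_k\Big)=O(k^{-1})\quad\text{on }\{kt\le2\}.$$
We do this for $\nu=1$, $p^0=4e^5a_0\vartheta$, and for $\nu=2$, $p^0=-e^5a_0$. Let $R_k$ be the real part of the sum of all the terms with $j\ge1$. The first three bounds follow. For the last one, observe that near $\{t=0\}$ the field $X$ only differentiates the coefficients of the $p^j$, while in the rest of $\{kt\le2\}$ the gradient of $R_k$ is exponentially small.
\end{proof}

\subsection{The profile}

The following function plays the role of $-(1-|x|^2)^2$ in Theorem \ref{thm-HM}. It vanishes identically on $D$, so that it can be glued to any solution of \eqref{super}.

\begin{lem}\label{lem-profile}
Let $D\subset\inte D'$ be Runge domains. There are a Runge domain $W$ with $D\subset\inte W$, $W\subset\inte D'$, and a function $\vp\in C^\infty(M)$ such that:
\begin{itemize}
\item[i)] $\vp=0$ on $D$, $\vp\le0$ on $W$, and $L\vp\le0$ in a neighbourhood of $W$;
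\item[ii)] $\vp=0$ and $d\vp\ne0$ on $\partial W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Sigma:=\partial D$. In normal coordinates we identify an outer collar of $D$ in $\inte D'$ with $\Sigma\times[0,4]$, the second coordinate $s$ being a constant multiple of the distance from $D$. The construction is made separately over each component of $\Sigma$, and we write it for connected $\Sigma$.

\medskip\noindent\textbf{Step 1}
We construct a function $a\ge0$ in the collar with $La\ge a$ for $s\le\frac52$.

Let $T\subset\Sigma$ be the interior of an embedded closed solid torus, with coordinates $y\in S^1$ and $\xi\in\R^{n-2}$, $|\xi|<1$. Choose a smooth function $\theta:\Sigma\to[1,3]$ which equals $1$ outside $\{|\xi|\le\frac12\}$, depends only on $\xi$ in $T$, equals $3$ at $\xi=0$, and has $2$ as a regular value. Set
$$N:=\{0\le s\le\theta\},\qquad\Gamma:=\{s=\theta\}.$$
Let $\mu$ be a Morse function on $N$ which is positive in $\inte N$, equal to $s$ near $\Sigma$ and to $\theta-s$ near $\Gamma$. Since $\inte N$ is connected, after composing $\mu$ with a compactly supported diffeomorphism of $\inte N$ we can assume that its finitely many critical points lie in $\{s>\frac52\}$. Set $a:=e^{-\lambda/\mu}$ in $\inte N$ and $a:=0$ elsewhere. Then $a\in C^\infty(M)$, and uniformly on $\inte N\cap\{s\le\frac52\}$
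$$La=\big(\lambda\mu^{-2}|\nabla\mu|\big)^n\big(1+O(\lambda^{-1})\big)a\quad\text{as }\lambda\to\infty.$$
We fix $\lambda\ge\max\mu^2$ such that $La\ge a$ for $s\le\frac52$.

\medskip\noindent\textbf{Step 2}
We cut off the critical points by a wall near $\{s=2\}$.

On $U:=T\times(\frac32,\frac52)$ set $t:=\kappa(x)(s-2)$, where $\kappa(x)$ is the value of $|dy|/|ds|$ at $(x,2)$. Then $(y,\xi,t)$ are coordinates on $U$ and \eqref{isothermal} holds. Let $\zeta(s)$ be smooth with compact support in $(\frac32,\frac52)$, with $0\le\zeta\le1$ and $\zeta=1$ near $2$. We apply Lemma \ref{lem-wkb} to $a_0=\zeta a$ and define
$$\psi_k:=a\Phi_k-R_k\in C^\infty(M),\qquad\Phi_k:=1-\zeta H(ky,kt),$$
with $\Phi_k:=1$ outside $U$. For large $k$ let
$$\theta_k:=\min\Big\{\theta,\,2+\frac{\gamma(ky)}{k\kappa}\Big\}\ \text{ on }T,\qquad\theta_k:=1\ \text{ on }\Sigma\setminus T.$$
This function is continuous. Set $N_k:=\{0\le s\le\theta_k\}$ and $\Gamma_k:=\{s=\theta_k\}$. By Lemmas \ref{lem-cell} and \ref{lem-wkb}, on $N_k$ we have
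\begin{equation}\label{psik}
0\le\Phi_k\le C,\qquad|\psi_k-a\Phi_k|\le\frac Ck,\qquad L\psi_k\ge a-\frac Ck.
\end{equation}
Moreover $a\Phi_k=0$ on $\Gamma_k$.

\medskip\noindent\textbf{Step 3}
Let $\ve>0$ be small and $k\ge k(\ve)$. We claim that every point $p\in N_k':=N_k\cap\{s\ge\frac14\}$ with $\psi_k(p)\le\ve$ is joined to $\Gamma_k$ by a smooth arc in $N_k'$ along which the derivative of $\psi_k$ is negative wherever $\psi_k=\ve$.

Suppose first that $a(p)\le\sqrt\ve$. For small $\ve$ this forces $p$ to be close to $\Gamma$. In $U$, near $\Gamma$, we have $\mu=\theta(\xi)-2-t/\kappa$, so that $d\mu$, $dy$ and $dt$ are independent on $\Gamma\cap\{t=0\}$. With a partition of unity we find a vector field $X$, independent of $\ve$ and $k$, such that $X\mu=-1$ near $\Gamma$ and $Xy=Xt=0$ near $\{t=0\}$. We follow $X$ from $p$ until we first meet $\Gamma_k$, which happens at the latest when $\mu=0$. Along this arc $Xa=-\lambda\mu^{-2}a\le-a$, while $X\Phi_k$ vanishes near $\{t=0\}$ and is exponentially small elsewhere. Hence
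$$X\psi_k\le-a\Phi_k+\frac Ck\le-\psi_k+\frac Ck,$$
and the right-hand side is negative where $\psi_k=\ve$.

Suppose now that $a(p)>\sqrt\ve$. By \eqref{psik} we have $\Phi_k(p)\le2\sqrt\ve$. Hence $p\in U$ and $H(ky,kt)\ge\frac12$ at $p$, and in particular $|t|\le C/k$. We increase $t$, keeping $(y,\xi)$ fixed. By Lemma \ref{lem-cell}, $H$ increases, with $\partial_\vartheta H\ge c$, until we reach $\Gamma_k$. This happens within a distance $C/k$, so along the arc $\zeta=1$ and $a\ge\sqrt\ve/2$. Therefore $\partial_t\psi_k\le-ck\sqrt\ve/2+C<0$, and the claim is proved.

\medskip\noindent\textbf{Step 4}
We define $W$ and $\vp$.

Let $0\le\chi\le1$ be smooth on $M$, equal to $0$ on $D\cup\{s\le\frac14\}$ and to $1$ outside $D\cup\{s<\frac12\}$. Fix $\ve$ as in Step 3 and so small that
\begin{equation}\label{eps}
\psi_k=a>\ve(1+|L\chi|)\quad\text{on }\{\tfrac14\le s\le\tfrac12\}.
\end{equation}
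For large $k$ set
$$\vp:=\ve\chi-\psi_k,\qquad W:=D\cup\{s\le\tfrac14\}\cup\{p\in N_k':\psi_k(p)\ge\ve\}.$$
Then $\vp=0$ on $D$ and $\vp\le0$ on $W$. Since $|\psi_k|\le C/k$ on $\Gamma_k$, the set $W$ does not meet $\Gamma_k$. By Step 3 and \eqref{eps}, its boundary is the level set $\{p\in N_k':\psi_k(p)=\ve\}$, which lies in $\{s>\frac12\}$ and is regular. This proves $ii)$.

By Step 1 and \eqref{eps} we have $L\vp\le0$ on $D\cup\{s\le\frac12\}$. In the rest of $W$, \eqref{psik} gives $a\ge c\ve$, and then $L\vp=-L\psi_k<0$ for large $k$. This proves $i)$.

Finally, $\psi_k<\ve$ along each arc of Step 3 which starts at a point of $N_k\setminus W$. Such an arc therefore avoids $W$, and from $\Gamma_k$ it can be continued vertically to $\{s=4\}$. Hence every point of $M\setminus W$ is connected in $M\setminus W$ to $M\setminus(D\cup\{s<4\})$. The latter set has no compact component, so $W$ is a Runge domain.
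\end{proof}

\subsection{The gluing}

\begin{lem}\label{lem-glue}
Let $D\subset\inte D'$ be Runge domains, let $K\supset D'$ be compact, and let $u\in C^\infty(M)$ satisfy \eqref{super} on $D'$. Then there is $\tilde u\in C^\infty(M)$ which satisfies \eqref{super} on $K$, such that
$$\tilde u=u\ \text{ on }D,\qquad\wid_{\tilde u}(D,D')\ge\tfrac12\big(\max_{D'}V\big)^{-1/n}.$$
\end{lem}

\begin{proof}
Let $W$ and $\vp$ be given by Lemma \ref{lem-profile}. Choose $\rho\in C^\infty(M)$ with $\rho=\vp$ near $\partial W$, $\rho<0$ in $\inte W$ and $\rho>0$ in $M\setminus W$. We can arrange that $d\rho\ne0$ on $K\setminus\inte W$. Indeed, after a perturbation $\rho$ is a Morse function on $M\setminus W$, with finitely many critical points in $K\setminus W$. No component of $M\setminus W$ is contained in $K$. So these points can be moved out of $K$ by a diffeomorphism of $M\setminus W$ whose support is compact and avoids the other critical points.

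Fix $\sigma>0$ so small that $K\cap\{|\rho|\le\sigma\}$ lies in an open subset of $\inte D'\setminus D$ on which $\rho=\vp$ and $d\rho\ne0$. Let $q\ge0$ be smooth on $M$, equal to $0$ on $D$ and to $V^{1/n}/|\nabla\rho|$ near $K\cap\{\rho\ge-\sigma\}$. For large $\beta$ set
$$z:=\frac q\beta\,e^{u+\beta\rho},\qquad\tilde u:=u+\beta\vp-z.$$
Then $\tilde u=u$ on $D$ and $\cF(\tilde u)=\cF(u)-\beta L\vp+Lz$. On $K\cap\{\rho\ge-\sigma\}$ we have
\begin{equation}\label{Lz}
Lz=(\beta|\nabla\rho|)^nz\,\big(1+O(\beta^{-1})\big),\qquad|\nabla z|=\beta|\nabla\rho|z\,\big(1+O(\beta^{-1})\big).
\end{equation}
We check \eqref{super} in three regions of $K$.

The region $\{\rho\le-\sigma\}$ is contained in $W$. There $\tilde u\le u$, $L\vp\le0$ and $Lz\to0$ uniformly as $\beta\to\infty$. The strict inequality \eqref{super} therefore passes from $u$ to $\tilde u$.

In the region $\{|\rho|\le\sigma\}$ we have $\vp=\rho$, hence
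\begin{equation}\label{ridge}
V^{1/n}e^{\tilde u}=\beta|\nabla\rho|\,ze^{-z}.
\end{equation}
Since $ze^{-z}\le e^{-1}$, this gives $Ve^{n\tilde u}\le e^{1-n}(\beta|\nabla\rho|)^nz<Lz$ by \eqref{Lz}. As $\cF(u)>0$ and $L\vp\le0$ in this region (we decrease $\sigma$ if necessary), \eqref{super} holds.

In the region $\{\rho\ge\sigma\}$ we have $z\ge ce^{\beta\sigma}/\beta$. Thus $\tilde u\to-\infty$ and, by \eqref{Lz}, $\cF(\tilde u)\to+\infty$ uniformly.

It remains to estimate the width. Every curve in $D'$ from $\partial D$ to $\partial D'$ contains an arc in $\{|\rho|\le\sigma\}$ which goes from $\{\rho=-\sigma\}$ to $\{\rho=\sigma\}$. Along this arc $e^{-z}$ goes from $1-o(1)$ to $o(1)$, uniformly as $\beta\to\infty$. By \eqref{Lz} and \eqref{ridge} we have $V^{1/n}e^{\tilde u}\ge\frac23|\nabla e^{-z}|$ on the arc, and the estimate follows by integration.
\end{proof}

\paragraph{Proof of Theorem \ref{thm-3} (completed).}
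Inserting sufficiently many parallel domains between the members of a given exhaustion, we obtain an exhaustion with
$$\sum_j\big(\max_{D_{j+1}}V\big)^{-1/n}=\infty.$$
As in the previous proof, there is a smooth function $\rho>0$ on $M$ with no critical point in $D_1$. For large $\beta$ the function $u_0:=-e^{\beta\rho}$ satisfies \eqref{super} on $D_1$. Given $u_j$ satisfying \eqref{super} on $D_{j+1}$, let $u_{j+1}$ be given by Lemma \ref{lem-glue} with $D=D_j$, $D'=D_{j+1}$ and $K=D_{j+2}$. Then $u_i=u_j$ on $D_j$ for all $i\ge j$. Hence $u:=\lim_ju_j$ is smooth and satisfies \eqref{super} in $M$. Since $u=u_{j+1}$ on $D_{j+1}$, the metric $g_u$ is complete by \eqref{complete}.\hfill$\square$

\section{Proof of Proposition \ref{prop-ucp}}\label{sec-ucp}

Protter's theorem \cite{Pro} gives unique continuation for perturbations of $\D^m$ of order at most $\frac{3m}2$, whereas $P-(-\D)^m$ has order $2m-2$ in general. For GJMS operators of special metrics see also \cite{HPP}. To treat all metrics and all dimensions we use the following consequence of Juhl's formula.

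\begin{thmx}[Juhl \cite{Juhl}, Fefferman--Graham \cite{FG}]\label{thm-Juhl}
There are differential operators $\mathcal M_2,\mathcal M_4,\dots,\mathcal M_{2m}$ of order at most two, where $\mathcal M_2-\D$ has order zero, such that $P$ is a linear combination with constant coefficients of the products
$$\mathcal M_{2i_1}\cdots\mathcal M_{2i_l},\qquad i_1+\dots+i_l=m.$$
\end{thmx}

\medskip\noindent\textbf{Step 1}
We claim that
\begin{equation}\label{Levi}
(-1)^mP=\D^m+\sum_{j=0}^{m-1}A_j\D^j,\qquad\operatorname{ord}A_j\le m-j.
\end{equation}

Let $\mathcal D_i$ be the space of the operators $\sum_{j=0}^iA_j\D^j$ with $\operatorname{ord}A_j\le i-j$. Composition on the left with an operator of order at most $l$ maps $\mathcal D_i$ into $\mathcal D_{i+l}$. Composition on the left with $\D$ maps $\mathcal D_i$ into $\mathcal D_{i+1}$, because $\D A=A\D+[\D,A]$ and $\operatorname{ord}[\D,A]\le\operatorname{ord}A+1$. Hence $\mathcal D_l\mathcal D_i\subset\mathcal D_{l+i}$. Now $\mathcal M_2\in\mathcal D_1$, and $\mathcal M_{2i}\in\mathcal D_2\subset\mathcal D_i$ for $i\ge2$. By Theorem \ref{thm-Juhl} we get $P\in\mathcal D_m$, and a comparison of the principal symbols gives \eqref{Levi}.

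\medskip\noindent\textbf{Step 2}
We prove a Carleman estimate for $P$.

Let $\rho$ be smooth near a point $x_0$, with $\rho(x_0)=0$ and $d\rho(x_0)\ne0$. Set $\psi:=e^{\lambda\rho}$ and, in local coordinates,
$$|v|_i:=\sum_{|\alpha|\le i}\|e^{\tau\psi}\partial^\alpha v\|_{L^2}.$$
By the classical Carleman estimate for second order elliptic operators with real coefficients \cite[Chapter VIII]{Hor}, we can fix $\lambda>0$ and a neighbourhood $U$ of $x_0$ such that
$$\tau^{1/2}|v|_1\le C|\D v|_0\quad\text{for }v\in C^\infty_c(U)\text{ and large }\tau.$$
Applying this to $\partial^\alpha v$ with $|\alpha|\le i$ we find $\tau^{1/2}|v|_{i+1}\le C|\D v|_i+C|v|_{i+1}$. For large $\tau$ the last term is absorbed, so that $|v|_{i+1}\le C\tau^{-1/2}|\D v|_i$. By iteration,
$$|\D^jv|_{m-j}\le C\tau^{-(m-j)/2}|\D^mv|_0\quad\text{for }0\le j<m.$$
Thus \eqref{Levi} gives $|\D^mv|_0\le2|Pv|_0$ for large $\tau$, and then
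\begin{equation}\label{Carleman}
\|e^{\tau\psi}v\|_{L^2}\le C\|e^{\tau\psi}Pv\|_{L^2}\quad\text{for }v\in C_c^\infty(U).
\end{equation}

\medskip\noindent\textbf{Step 3}
Let $w$ be as in the proposition. It is smooth by ellipticity. Assume by contradiction that $w\not\equiv0$. Since $\Omega$ is connected, $\supp w$ has a boundary point in $\Omega$. In a chart around it we find a closed Euclidean ball $\overline{B_r(x_1)}$ which meets $\supp w$ at exactly one point $x_0\in\partial B_r(x_1)$. We apply Step 2 with $\rho=r^2-|x-x_1|^2$ and $U\subset\Omega$. Then $\psi(x_0)=1$, and $\psi<1$ on $(U\cap\supp w)\setminus\{x_0\}$.

Let $\chi\in C_c^\infty(U)$ be equal to $1$ near $x_0$. The support of $P(\chi w)$ is a compact subset of $(U\cap\supp w)\setminus\{x_0\}$, so $\psi\le1-2\delta$ on it for some $\delta>0$. By \eqref{Carleman},
$$\|\chi w\|_{L^2(\{\psi>1-\delta\})}\le Ce^{-\delta\tau}.$$
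Letting $\tau\to\infty$ we see that $w=0$ near $x_0$. This contradicts $x_0\in\supp w$.\hfill$\square$

\section{Some examples}\label{examples}

\noindent\textbf{Example 1}
Let $M$ be the unit ball of $\R^n$ with the Euclidean metric. Then $Q_{g_u}\equiv0$ means $\D^mu=0$. The mean of $u$ over $\{|x|=r\}$ is a polynomial in $r^2$, so it remains bounded as $r\to1$. Consequently $u$ cannot tend to $+\infty$ at the boundary, and no radial solution gives a complete metric. By Theorem \ref{thm-1}, a generic solution nevertheless does. This also shows that Theorem \ref{thm-1} has no equivariant version.

\medskip\noindent\textbf{Example 2}
Let $(N,g)$ be a closed connected manifold of even dimension $n\ge4$, and let $E\subsetneq N$ be any nonempty closed set. Applying Theorem \ref{thm-1} to each component of $N\setminus E$, we obtain a complete conformal metric with $Q\equiv0$ on $N\setminus E$. No condition on the dimension or on the capacity of $E$ is needed. When $g$ has negative scalar curvature and $E$ is finite, $N\setminus E$ is Jin's example \cite{Jin} of a manifold with no complete conformal metric of constant scalar curvature.

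\medskip\noindent\textbf{Example 3}
By \cite{MLi1}, no complete conformal metric on $\R^4$ with finite total $Q$-curvature satisfies $Q\le-1$. Theorem \ref{thm-3} shows that the finiteness assumption cannot be dropped, and that $Q$ can even tend to $-\infty$ at any prescribed rate.

\section{Open questions}\label{OQ}

Theorem \ref{thm-1} shows that the constant $0$ is always attained. Theorem \ref{thm-3} gives only an inequality. To turn it into an equation one would need a version of Theorem \ref{thm-LaxM} for the nonlinear equation \eqref{eq-1}, which we do not have.

\medskip\noindent\textbf{Open question 1}
Does every open manifold of dimension $2m\ge4$ carry, in each conformal class, a complete metric with $Q\equiv(-1)^{m-1}$? In particular, is there a complete conformal metric on $\R^4$ with $Q\equiv-1$?

\medskip\noindent\textbf{Open question 2}
Which conformal classes on an open manifold contain a complete metric with constant $Q$-curvature and scalar curvature bounded from below?

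\medskip\noindent\textbf{Open question 3}
Assume that $(M,g)$ has bounded geometry. How slowly can the function $\omega$ of Theorem \ref{thm-2} decay in terms of the distance from a point?

\end{document}
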